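\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\dec}[1]{\overset{#1}{\rightsquigarrow}}

\begin{document}

\title{Twisted bands and the detection of unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hedden and Ni's theorem that the Khovanov module detects unlinks. A sutured manifold hierarchy for a non-split $n$--component link picks out $n-1$ bands. Twisting each band $m$ times produces a knot whose Khovanov homology has rank at least $m^{n-1}$, whereas a free Khovanov module would allow only $O(m^{n-2})$.
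\end{abstract}

\section{Introduction}

The Jones polynomial cannot decide whether a link with two or more components is trivial \cite{EKT}. Khovanov homology \cite{Kh} does better. Kronheimer and Mrowka showed that its rank detects the unknot \cite{KMunknot}. For links the rank is not enough, as the Hopf link shows, but there is more structure to use. If $L\subset S^3$ has $n$ components, its Khovanov homology $Kh(L)$ with coefficients in $\F=\Z/2\Z$ is a module over
$$R_n=\F[X_0,\dots,X_{n-1}]/(X_0^2,\dots,X_{n-1}^2).$$
Our aim is a simpler proof of the following theorem.

\begin{theorem}[Hedden--Ni \cite{HN}]\label{thm:main}
An $n$--component link $L$ for which $Kh(L)$ is isomorphic to $R_n$ as an $R_n$--module is the unlink.
\end{theorem}

The case $n=1$ is Kronheimer and Mrowka's theorem, and the work lies in showing that $L$ is split when $n\ge2$. Hedden and Ni do this by carrying the module structure through the spectral sequence to the Heegaard Floer homology of the branched double cover. They then prove a nontriviality theorem with twisted coefficients, using taut foliations and symplectic caps. Lipshitz and Sarkar \cite{LS} extended this method, with $A_\infty$--modules, to detect all split links. Theorem~\ref{thm:main} can also be read off from Xie and Zhang's classification of links with Khovanov homology of minimal rank \cite{XZ}, which rests on their instanton theory for tangles.

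The closest earlier work is that of Wang \cite{Wang}. He observed that freeness of the module keeps the rank of Khovanov homology bounded as twists are added to a band joining two components. He then showed that, for a non-split link, the rank is unbounded for every such band. That step uses Dowlin's spectral sequence \cite{Dowlin}, together with a decomposition theorem and a surgery triangle that he adapts to sutured Floer homology with twisted coefficients.

We keep Wang's idea of twisting bands. Given disjoint bands $b_1,\dots,b_r$ attached to $L$, let $L_m$ be the link obtained by adding $m$ full twists to each band and performing the $r$ band surgeries. (The handedness of the twists is fixed in Subsection~\ref{subsec:twist}.) The first ingredient is a version of his observation for several bands.

\begin{proposition}\label{prop:upper}
If $Kh(L)$ is a free $R_n$--module and $b_1$ joins two different components of $L$, then $\dim Kh(L_m)=O(m^{r-1})$ as $m\to\infty$.
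\end{proposition}

The simplification comes from the second ingredient. There is no need to treat every band, since we may choose the bands ourselves.

\begin{theorem}\label{thm:growth}
Let $L$ be a non-split link of $n\ge2$ components. There are $n-1$ disjoint bands, each joining two different components of $L$, such that for all $m\ge1$ the link $L_m$ is a knot and
$$\dim Kh(L_m)\ge 2m^{n-1}.$$
\end{theorem}

To find the bands, we cut the complement of a Seifert surface into balls by one of Gabai's hierarchies, and put the bands inside the balls. The same hierarchy then cuts the exterior of $L_m$ into balls and $n-1$ complements of twisted annuli, each of which contributes a factor of $m$. Bounding Floer homology from below by a hierarchy is Juh\'asz's method \cite{Juhasz}. Keeping a hierarchy away from a region that is to be modified is an idea of Gabai \cite{G2}, which Wang also combined with Floer homology in his study of band sums \cite{WangCosmetic}. Our contribution is the choice of bands in Section~\ref{sec:growth}.

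With this choice, Floer theory enters only through numerical facts about ordinary sutured instanton homology, which Kronheimer and Mrowka established for the study of knots. We need no module structure on a Floer group, no twisted coefficients and no further exact triangle or spectral sequence in Floer theory. Proposition~\ref{prop:upper} and Theorem~\ref{thm:growth} show at once that a link with a free Khovanov module is split if $n\ge2$, and Theorem~\ref{thm:main} follows by induction.

\vskip0.1in
\noindent{\bf Outline:} Section~\ref{sec:Kh} recalls the Khovanov module and proves Proposition~\ref{prop:upper}. Section~\ref{sec:sut} states the results on sutured manifolds that we quote. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries on Khovanov homology}\label{sec:Kh}

We write $CKh(D)$ for the Khovanov complex of a diagram $D$ over $\F$, and we ignore gradings. For a link or a diagram, put $h=\dim_\F Kh$.

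A point $p\in D$ gives a chain map $x_p$, which multiplies by $X$ the factor $\F[X]/(X^2)$ belonging to the circle through $p$ in each resolution \cite{KhPatt}. These maps commute and square to zero. Let $X_p$ be the map induced on homology. Choosing one point on each component makes $Kh(L)$ an $R_n$--module.

The statement of Theorem~\ref{thm:main} presupposes that this module is a link invariant. We recall the reason, which Hedden and Ni credit to Sarkar \cite[Section~2]{HN}. Let $p$ and $q$ lie on one strand, on either side of a crossing, and let $H$ be the saddle map from the $1$--resolution of that crossing to the $0$--resolution. The map $H$ commutes with the edge maps at the other crossings, and the two saddles at this crossing compose, in either order, to $x_p+x_q$. Hence $\partial H+H\partial=x_p+x_q$. So $X_p$ depends only on the component containing $p$. The points can therefore be moved away from any Reidemeister move, and the isomorphism induced by the move then commutes with their action.

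\subsection{Twisting bands}\label{subsec:twist}

Let $D_0,D_1,D_2,\dots$ and $D_\infty$ be diagrams which agree outside a disk. Inside the disk, $D_k$ consists of two vertical strands with $k$ half twists, and $D_\infty$ consists of two horizontal arcs, marked by points $p$ and $q$. We use throughout the handedness for which the $0$--resolution of each crossing is horizontal. Khovanov computed the effect of these twists. Modulo two, his result reads as follows.

\begin{prop}[{\cite[Section~6.2]{Kh}}]\label{prop:twist}
For $k\ge1$, the complex $CKh(D_k)$ is quasi-isomorphic to the total complex of
$$\underbrace{CKh(D_\infty)\xrightarrow{x_p+x_q}\cdots\xrightarrow{x_p+x_q}CKh(D_\infty)}_{k\ \mathrm{copies}}\longrightarrow CKh(D_0),$$
where the last arrow is the saddle map.
\end{prop}

Part (2) of the next lemma is a form of \cite[Proposition~1.6]{Wang}. Compare also the unrolled complex of \cite{LS}.

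\begin{lem}\label{lem:twist}
Let $k\ge1$.
\begin{enumerate}
\item[(1)] We have $h(D_k)\le h(D_0)+k\,h(D_\infty)$.
\item[(2)] If $Kh(D_\infty)$ is a free module and $p,q$ lie on different components of $D_\infty$, then $h(D_k)\le h(D_0)+2\,h(D_\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter the total complex in Proposition~\ref{prop:twist} by its $k+1$ columns. The $E_1$ page consists of $k$ copies of $Kh(D_\infty)$ and one copy of $Kh(D_0)$, which gives (1).

For $i\ne j$ we have $(X_i+X_j)^2=0$, so substituting $X_i+X_j$ for $X_i$ is an automorphism of $R_n$. Thus $X_i+X_j$, like $X_i$, has kernel equal to its image on every free module. In the situation of (2), the $E_1$ page is therefore exact at every copy of $Kh(D_\infty)$ other than the first and the last. So $\dim E_2\le h(D_0)+2h(D_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $L(v_1,\dots,v_r)$ be the result of the band surgeries with $v_j$ full twists added to $b_j$, where $v_j=\infty$ means that $b_j$ is omitted. Draw $L$ and the bands so that each band has a short flat segment free of crossings. Twisting a band and omitting it are then the modifications $D_k$ and $D_\infty$ of that segment.

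Applying Lemma~\ref{lem:twist}(1) to $b_2,\dots,b_r$ in turn gives
$$h(L_m)\le\sum_{v\in\{0,\infty\}^{r-1}}(2m)^{|v|}\,h\big(L(m,v)\big),$$
where $|v|$ is the number of entries equal to $\infty$. Now apply the lemma to $b_1$. If $|v|\le r-2$, then $h(L(m,v))=O(m)$ by part (1). If $|v|=r-1$, then $L(\infty,v)=L$, so $h(L(m,v))=O(1)$ by part (2). Every term of the sum is therefore $O(m^{r-1})$.
\end{proof}

\subsection{Example: Unknots and twist knots}

For the two-component unlink and the obvious band, every $L_m$ is an unknot, so $h(L_m)=2$. The Hopf link also has $h=4$, but there $X_0+X_1=0$. Take a band parallel to a spanning arc of the Hopf annulus. Then $L_m$ is a twist knot, bounding the plumbing of the Hopf annulus with a twisted annulus, and $h(L_m)$ grows linearly. These twist knots will be the source of the growth in Theorem~\ref{thm:growth}.

\section{Preliminaries on sutured manifolds}\label{sec:sut}

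\subsection{Decompositions and hierarchies}

A \emph{sutured manifold} is a compact oriented $3$--manifold $M$ together with a union $\gamma\subset\partial M$ of disjoint oriented circles, the \emph{sutures}, which divides $\partial M$ into surfaces $R_+$ and $R_-$ with common boundary $\gamma$. All our sutured manifolds are \emph{balanced}: $M$ has no closed component, each component of $\partial M$ contains a suture, and $\chi(R_+)=\chi(R_-)$. They need not be connected. We call $M$ \emph{taut} if it is irreducible and $R_\pm$ are incompressible and Thurston norm minimizing in $H_2(M,\gamma)$.

For a knot $K\subset S^3$, let $E(K)$ be its exterior with two oppositely oriented meridional sutures. A \emph{Seifert surface} is a compact oriented surface $F\subset S^3$, possibly disconnected, with no closed components. Its sutured complement is
$$M(F)=S^3\setminus\mathrm{int}(F\times[-1,1]),\qquad \gamma=\partial F\times\{0\}.$$
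Thus the sutures of $M(F)$ are the link $\partial F$ itself. When $F$ is a disk, $M(F)$ is a ball with one suture, which we call a \emph{standard ball}.

A properly embedded oriented surface $S\subset M$, transverse to $\gamma$, is \emph{good} if it has no closed components and every component of $\partial S$ meets $\gamma$. An example is a \emph{product disk}, that is, a disk meeting $\gamma$ twice. The \emph{decomposition} $M\dec{S}M'$ removes a thin product neighborhood $N(S)$, and adds one of the two exposed copies of $S$ to $R_+$ and the other to $R_-$, according to the orientation of $S$ \cite{G1}. For good $S$, the result is again balanced. Its sutures are obtained from $\gamma$ by deleting the short arcs $\gamma\cap N(S)$ and joining the loose ends by arcs parallel to those of $\partial S\setminus\gamma$. For instance, a Seifert surface $F$ of a knot $K$ is good in $E(K)$, and $E(K)\dec{F}M(F)$.

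\begin{thm}[{\cite[Theorem~4.2]{G1}, \cite[Theorem~8.2 and Lemma~4.5]{Juhasz}}]\label{thm:hierarchy}
A taut balanced sutured manifold can be reduced to a disjoint union of standard balls by finitely many decompositions along good surfaces.
\end{thm}

Here Gabai's theorem supplies a hierarchy ending in a product, and Juh\'asz's lemma makes each surface good without changing the result of the decomposition. Product disks then cut the product into standard balls.

\subsection{Drilling out bands}

A \emph{band} in $(M,\gamma)$ is an embedded rectangle which meets $\partial M$ exactly in two opposite sides. We require these sides to lie in $\gamma$, and surgery on $\gamma$ along the rectangle to respect its orientation. Given a union $\bb$ of disjoint bands, define a sutured manifold $M-\bb$ by removing a thin neighborhood of $\bb$ and performing the band surgeries on $\gamma$, so that the sutures run twice along each new tube. Each band lowers both $\chi(R_+)$ and $\chi(R_-)$ by one, and $M-\bb$ is balanced. For bands in $M(F)$, the definitions give
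\begin{equation}\label{eq:surface}
M(F)-\bb=M(F\cup\bb).
\end{equation}
Suppose that $M\dec{S}M'$ with $S$ good, and that $\bb$ misses $N(S)$. Then $S$ is still good in $M-\bb$. Since cutting and drilling take place in disjoint regions,
\begin{equation}\label{eq:commute}
M-\bb\ \dec{S}\ M'-\bb.
\end{equation}

\subsection{Instanton homology}

Let $s(M)$ be the dimension of the sutured instanton homology $SHI(M,\gamma)$ of \cite{KMsuture}. Apart from unknot detection, the following is all the Floer theory that we use.

\begin{thm}[Kronheimer--Mrowka]\label{thm:KM}\
\begin{enumerate}
\item[(1)] If $M$ is balanced and $M\dec{S}M'$ with $S$ good, then $s(M)\ge s(M')$. Equality holds if $S$ is a product disk.
\item[(2)] For every knot $K$, the rank of the integral reduced Khovanov homology of $K$ is at least $s(E(K))$.
\item[(3)] Let $\Sigma$ be a Seifert surface of minimal genus $g$ for a knot, and let $a_g$ be the coefficient of $t^g$ in the symmetrized Alexander polynomial. Then $s(M(\Sigma))\ge|a_g|$.
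\end{enumerate}
\end{thm}

The inequality in (1) is \cite[Proposition~7.11]{KMsuture}. For a product disk, $M$ and $M'$ have a common closure and hence the same homology; see \cite[Section~6.5]{KMsuture}. Part (2) is \cite[Corollary~1.3 and Proposition~1.4]{KMunknot}. For (3), the group $SHI(M(\Sigma))$ is the top summand of instanton knot homology \cite[proof of Proposition~7.16]{KMsuture}, whose Euler characteristic is $\pm a_g$ by \cite[Theorem~1.1]{KMalex}.

\begin{cor}\label{cor:surface}
If $F$ is any Seifert surface for a knot $K$, then $h(K)\ge2s(M(F))$.
\end{cor}

\begin{proof}
Reduced Khovanov homology over $\F$ has dimension $h(K)/2$ \cite[Section~3.2]{Sh}. By universal coefficients and parts (2) and (1) of the theorem, $h(K)/2\ge s(E(K))\ge s(M(F))$.
\end{proof}

Let $A_m\subset S^3$ be an unknotted annulus with $m\ge1$ full twists. The group $SHI(M(A_m))$ is known exactly \cite{Li}, but a lower bound suffices here.

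\begin{cor}\label{cor:annuli}
If $Z$ is the disjoint union of $r\ge1$ copies of $M(A_m)$ and some standard balls, then $s(Z)\ge m^r$.
\end{cor}

\begin{proof}
The plumbing of $A_m$ with a Hopf annulus has Seifert matrix
$\left(\begin{smallmatrix}\pm m&1\\0&\pm1\end{smallmatrix}\right)$.
Let $\Sigma$ be the boundary connected sum of $r$ copies of this plumbing. It has genus $r$, and the knot $\partial\Sigma$ has $|a_r|=m^r$. So $\Sigma$ has minimal genus, and $s(M(\Sigma))\ge m^r$ by Theorem~\ref{thm:KM}(3).

The summing sphere of a boundary connected sum gives a product disk decomposing $M(\Sigma_1\natural\Sigma_2)$ into $M(\Sigma_1)\sqcup M(\Sigma_2)$. When $\Sigma_2$ is a disk, this splits off a standard ball. Deplumbing a Hopf annulus is also a decomposition of the complement along a product disk, namely the disk spanned by the core of that annulus. Thus product disks decompose $M(\Sigma)$ into $Z$, and $s(Z)=s(M(\Sigma))$.
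\end{proof}

\section{A growth theorem for non-split links}\label{sec:growth}

In this section we prove Theorem~\ref{thm:growth}. Let $L$ be a non-split link of $n\ge2$ components. Orient $L$, choose a Seifert surface $F$ of maximal Euler characteristic, and put $M_0=M(F)$.

Since $L$ is non-split, its exterior is irreducible and $F$ has no disk components. Maximality then makes $F$ incompressible and norm minimizing, so $M_0$ is taut. By Alexander duality $M_0$ is connected, even if $F$ is not. We regard every manifold obtained from $M_0$ by decompositions as a subset of $M_0$.

\begin{lem}\label{lem:balls}
There is a sequence of decompositions along good surfaces
$$M_0\dec{S_1}M_1\dec{S_2}\cdots\dec{S_l}M_l$$
such that $M_l$ is a disjoint union of standard balls, among which are $n-1$ balls $B_1,\dots,B_{n-1}$ with the following properties. Each $B_j$ meets $L$ in two arcs of its suture, and $L\cup B_1\cup\dots\cup B_{n-1}$ is connected.
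\end{lem}

\begin{proof}
Take a sequence $M_0\dec{S_1}\cdots\dec{S_k}M_k$ from Theorem~\ref{thm:hierarchy}, and let $\gamma_i$ be the union of the sutures of $M_i$. Since $\gamma_0=L$ and $\gamma_i\cap M_{i+1}\subset\gamma_{i+1}$, we have $L\cap M_i\subset\gamma_i$ for all $i$. We arrange inductively that
\begin{enumerate}
\item[(a)] every suture of $M_i$ contains an arc of $L$, and
\item[(b)] $L\cup M_i$ is connected.
\end{enumerate}

Both statements hold for $i=0$. Suppose that they hold for $i$. By (a), there is an isotopy of $M_i$, sliding each suture along itself, which carries the finite set $\partial S_{i+1}\cap\gamma_i$ into the interiors of arcs of $L\cap M_i$. Apply it to $S_{i+1}$ and to all the later surfaces. We may then assume that the short arcs $\gamma_i\cap N(S_{i+1})$ lie in the interiors of those arcs.

A suture of $M_{i+1}$ is either an untouched suture of $M_i$, or contains a piece of $\gamma_i$ adjacent to one of the short arcs. This proves (a) for $i+1$. Every component $S$ of $S_{i+1}$ meets $\gamma_i$, because $S_{i+1}$ is good. Hence the two copies of $S$ in $\partial M_{i+1}$ are joined by one of the short arcs, which lies in $L$. So cutting along $S$ does not disconnect the union with $L$. This proves (b) for $i+1$.

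Each ball of $M_k$ has a single suture, which contains the whole intersection of that ball with $L$. So (b) implies that $L\cup\gamma_k$ is connected. By (a), this graph consists of $L$ and finitely many disjoint arcs of $\gamma_k$ meeting $L$ only in their endpoints. As $L$ has $n$ components, we can select $n-1$ of these arcs whose union with $L$ is connected.

Let $B_1,\dots,B_{n-1}$ be small disjoint regular neighborhoods in $M_k$ of the selected arcs. Each $B_j$ meets $\gamma_k$ in a slightly longer arc, and hence meets $L$ in two arcs. Its frontier in $M_k$ is a product disk. Decomposing along these $n-1$ disks gives $M_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Take the sequence given by Lemma~\ref{lem:balls}. Identify the standard ball $B_j$, preserving orientations, with $M(\Delta)$ for a disk $\Delta$ in another copy of $S^3$. Choose a band $b_j$ in $B_j$, with one end in the interior of each arc of $L\cap B_j$, such that $\Delta\cup b_j$ is an unknotted and untwisted annulus. Let $b_j^m\subset B_j$ be this band with $m$ full twists added, and put $\bb^m=b_1^m\cup\dots\cup b_{n-1}^m$. By \eqref{eq:surface},
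$$B_j-b_j^m\cong M(A_m).$$
Therefore $M_l-\bb^m$ consists of $n-1$ copies of $M(A_m)$ and some standard balls.

The bands end on $L$ and miss every $N(S_i)$, so they are bands in every $M_i$. They connect the $n$ components of $L$, and there are $n-1$ of them, so they do this in the pattern of a tree. It follows that each band joins two different components, and that $L_m$ is a knot with Seifert surface $F\cup\bb^m$. By \eqref{eq:surface} and \eqref{eq:commute}, we have decompositions along good surfaces
$$M(F\cup\bb^m)=M_0-\bb^m\ \dec{S_1}\ M_1-\bb^m\ \dec{S_2}\ \cdots\ \dec{S_l}\ M_l-\bb^m.$$
Corollary~\ref{cor:surface}, Theorem~\ref{thm:KM}(1) and Corollary~\ref{cor:annuli} now give
\[
h(L_m)\ \ge\ 2s(M_0-\bb^m)\ \ge\ 2s(M_l-\bb^m)\ \ge\ 2m^{n-1}.\qedhere
\]
\end{proof}

\section{Links with a free Khovanov module}\label{sec:main}

It remains to compare the two growth rates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
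We use induction on $n$. If $n=1$, then $h(L)=2$, so the reduced Khovanov homology of $L$ has rank one. By \cite{KMunknot}, $L$ is the unknot.

Let $n\ge2$. If $L$ were non-split, the bands of Theorem~\ref{thm:growth} would give $h(L_m)\ge2m^{n-1}$ for all $m\ge1$. Proposition~\ref{prop:upper} gives $h(L_m)=O(m^{n-2})$ for the same bands, a contradiction.

So $L$ is a split union $L'\sqcup L''$ of links with $n'$ and $n''$ components, where $n',n''<n$. A split diagram shows that
$$Kh(L)\cong Kh(L')\otimes_\F Kh(L'')$$
as modules over $R_n=R_{n'}\otimes_\F R_{n''}$. Over $R_{n'}$, the left side is free and nonzero, and the right side is a direct sum of copies of $Kh(L')$. Thus $Kh(L')$ is projective over the local ring $R_{n'}$, and hence free. Likewise $Kh(L'')$ is free over $R_{n''}$. The two ranks have product one, so both are equal to one. By induction $L'$ and $L''$ are unlinks, and therefore so is $L$.
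\end{proof}

\end{document}
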